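\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\CB}{C_{\mathrm{BHS}}}

\title{Rows, Columns, and One Vacancy: A Short Proof of the Insufficiency of Stationary Local Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally repairable regenerating code rebuilds a failed node from a few helpers, each of which sends only part of its data. Ahmad and Wang proved that when nodes can be temporarily unavailable, the best choice of helpers may have to depend on the repair history. For $(n,k,d,r)=(5,3,2,1)$ and $(5,4,2,1)$, they showed that no stationary rule improves on blind selection, whereas a dynamic rule does and attains the optimal storage-bandwidth tradeoff with a binary code.

This work gives a short proof of that theorem in full. The five nodes store five of the six rows and columns of a fixed $3\times3$ parity array. Any three nodes hold two parallel lines, and this one observation gives both reconstruction and repair. The stationary bound follows from the fact that two helper pairs must intersect. As a byproduct, the same repair rule determines all $(n,k,d,r)$ for which some helper selection scheme outperforms blind selection.
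\end{abstract}

\section{Introduction}

\begin{table*}[t]
\caption{The original proof and the proof in this work.}
\label{tab:compare}
\centering
\begin{tabular}{|l||p{6.6cm}|p{5.6cm}|}
\hline
Step & Ahmad and Wang \cite{AW} & This work\\
\hline\hline
Stationary bound & Four subcases on the values of the selection rule & Two helper pairs intersect\\ \hline
Choice of helpers & Keep a graph of parent relations triangle-free & Take two nodes holding parallel lines\\ \hline
Packets sent & Chosen by rank tests against the other nodes & Entries of a fixed array\\ \hline
Code invariant & Each pair has rank 3 or 4, according to parenthood & The five lines are distinct\\ \hline
Optimality & A cut around a newcomer and its helpers & The same cut\\ \hline
\end{tabular}
\end{table*}

An erasure code protects a file by spreading it over $n$ nodes, any $k$ of which can recover it. Repairing one node by decoding the whole file is expensive. Regenerating codes \cite{Dimakis} lower this cost by taking only a little data from each of $d$ helpers, and by allowing the new contents to differ from the lost ones (\emph{functional repair}). Locally repairable codes \cite{Gopalan} instead keep $d$ small by choosing the helpers with care. The two ideas were combined in \cite{Hollmann,AWpart1}.

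Ahmad and Wang \cite{AW} studied this combination when up to $r$ surviving nodes may be out of reach during a repair. They compared blind helper selection (BHS), stationary helper selection (SHS), which looks only at the present failure and unavailability, and dynamic helper selection (DHS), which may also use the past. Their main theorem is that for $(n,k,d,r)=(5,3,2,1)$ and $(5,4,2,1)$, SHS is no better than BHS, while an explicit DHS code is strictly better and is optimal.\footnote{We refer throughout to the arXiv version of \cite{AW}. The theorem comprises its Propositions~1 and~2, including the binary code of its Section~V.} The longest part of their proof is an induction on ranks of subspaces, which shows that suitable packets can be found at every repair. We know of no shorter proof in the literature.

This work makes two contributions.

{\bf Contribution~1:} We prove the theorem without that induction and without case analysis; see Table~\ref{tab:compare}. The code is written down once, as an array with three rows and three columns. Five of these six lines are stored at any time, and a newcomer may move to the vacant line instead of rebuilding the lost one. The array is known, and Section~\ref{subsec:existing} describes its earlier uses. The new ingredient is the moving vacancy.

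{\bf Contribution~2:} Ahmad and Wang also asked which parameters are \emph{indifferent to helper selection}, meaning that no scheme ever beats BHS. They gave a sufficient condition and a necessary condition, with a gap between them. Replacing rows and columns by several classes of parallel lines closes the gap.

{\bf Summary:} The whole proof of the main theorem is Section~\ref{sec:proof}, together with the standard cut bounds of Section~\ref{sec:ifg}. It uses no result of \cite{AW} and does not depend on Contribution~2.

Section~\ref{sec:problem} sets up the model, and Section~\ref{sec:ifg} recalls the cut bounds. Section~\ref{sec:results} states the results. Sections~\ref{sec:proof} and~\ref{sec:general} prove Contributions~1 and~2, and Section~\ref{sec:conclusion} concludes.

\section{Problem Statement}\label{sec:problem}

\subsection{The Network and Its Parameters}

{\bf Parameters $n$, $k$, $\alpha$, and $\mathcal M$:} A file of size $\mathcal M$ is kept on $n$ nodes, each of capacity $\alpha$. At all times, every set of $k$ nodes must determine the file.

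{\bf Parameters $d$, $r$, and $\beta$:} At time $\tau=1,2,\dots$, a node $F_\tau$ fails and a set $U_\tau$ of at most $r$ other nodes is unavailable. A \emph{newcomer} takes the place of $F_\tau$ and downloads an amount $\beta$ from each of $d$ available nodes, its \emph{helpers}. We assume $1\le k\le n-1$ and $1\le d\le n-1-r$.

\subsection{Three Types of Helper Selection}

{\bf DHS:} The helper set at time $\tau$ is any function of the history $(F_i,U_i)_{i\le\tau}$.

{\bf SHS:} The helper set is $D(F_\tau,U_\tau)$ for one fixed function $D$. This is a special case of DHS.

{\bf BHS:} The designer has no say, and every choice of $d$ helpers must be accommodated.

\subsection{Rows and Columns in Existing Works}\label{subsec:existing}

In the twin codes of Rashmi, Shah, and Kumar \cite{Twin}, each node stores a row or a column of a product codeword and is repaired from nodes of the opposite type. They also observe that a sufficiently large set of nodes contains enough nodes of one type to decode. The types are fixed, and a repair needs a larger download when too few nodes of the opposite type are available. In a later paper \cite{AWcodes}, Ahmad and Wang give an exact-repair code for $(6,3,2,1)$ with two families of three nodes, which has this same structure. Our code can be viewed as a binary version of it, run on five nodes. The initial state and the first worked repair in \cite{AW} also lie in our array. The general rule there leaves the array, because it makes each newcomer linearly independent of every node that was not its helper.

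We keep two ideas from the proof in \cite{AW}: defeating SHS by forcing a triangle of helper relations, and the cut that proves optimality. For Contribution~2, the families of nodes come from \cite{AW,AWpart1}. Bivariate polynomials were used for regenerating codes by Wang and Zhang \cite{WangZhang}, and lines with no three concurrent by Ng and Paterson \cite{NgPaterson}.

\section{Information Flow Graphs and Cut Bounds}\label{sec:ifg}

A finite sequence of repairs defines an information flow graph \cite{Dimakis}. Call each initial node and each newcomer a \emph{unit}, and call a unit \emph{active} if it has not failed. A unit $x$ is represented by a \emph{storage edge} $x_{\rm in}\to x_{\rm out}$ of capacity $\alpha$. If $x$ is initial, an edge of infinite capacity joins the source $s$ to $x_{\rm in}$. If $x$ is a newcomer, an edge of capacity $\beta$ joins $y_{\rm out}$ to $x_{\rm in}$ for each of its helpers $y$. A data collector $t$ receives edges of infinite capacity from the out-vertices of $k$ active units.

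For a scheme $A$, let $C_A(\alpha,\beta)$ be the least value of an $s$--$t$ cut, over all graphs that $A$ can generate and all collectors. As in \cite{AW}, this is the file size that $A$ can protect. It is nondecreasing in $\alpha$ and $\beta$, it scales linearly with $(\alpha,\beta)$, and $C_A\ge\CB$. If an actual code follows $A$ and stores $\mathcal M$ symbols, then
\begin{equation}\label{eq:cutset}
C_A(\alpha,\beta)\ge\mathcal M,
\end{equation}
because the symbols crossing a cut determine everything the collector reads \cite{Ahlswede,Dimakis}.

\begin{lemma}\label{lem:cut}
Let $K$ be a set of $k$ active newcomers in a graph generated by $A$. Let $h(x)$ be the number of helpers of $x$ that are units outside $K$. Then
\[
C_A(\alpha,\beta)\le\sum_{x\in K}\min(h(x)\beta,\alpha).
\]
\end{lemma}

\begin{IEEEproof}
Attach $t$ to $K$. For each $x\in K$, delete either its storage edge or its $h(x)$ edges from outside $K$, whichever costs less. Every $s$--$t$ path is broken at the first unit of $K$ that it visits.
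\end{IEEEproof}

We also use the formula of Dimakis \emph{et al.} \cite{Dimakis},
\begin{equation}\label{eq:bhs}
\CB(\alpha,\beta)=\sum_{i=0}^{k-1}\min((d-i)^+\beta,\alpha),
\end{equation}
where $(a)^+=\max(a,0)$. We recall its proof. For the upper bound, fail $k$ nodes in turn, let each use as many of the preceding newcomers as possible, and apply Lemma~\ref{lem:cut}. For the lower bound, take a finite cut and the $k$ oldest units whose out-vertices are on the side of $t$. For the $(i+1)$-th oldest, the cut contains either its storage edge or at least $(d-i)^+$ of its helper edges.

\section{The Main Results}\label{sec:results}

The first two propositions form the theorem of Ahmad and Wang. In both, $(n,k,d,r)$ is $(5,3,2,1)$ or $(5,4,2,1)$.

\begin{proposition}\label{prop:shs}
For every SHS scheme $A$ and all $\alpha,\beta\ge0$,
\[
C_A(\alpha,\beta)=\CB(\alpha,\beta)=\min(2\beta,\alpha)+\min(\beta,\alpha).
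\]
\end{proposition}

\begin{proposition}\label{prop:dhs}
There is a DHS scheme $A^*$, with an explicit binary linear code for $(\alpha,\beta,\mathcal M)=(2,1,4)$, such that
\[
C_A(\alpha,\beta)\le C_{A^*}(\alpha,\beta)=2\min(2\beta,\alpha)
\]
for every DHS scheme $A$ and all $\alpha,\beta\ge0$.
\end{proposition}

At $(\alpha,\beta)=(2,1)$, DHS thus protects four packets and SHS only three. The optimal region is $\alpha\ge\mathcal M/2$, $\beta\ge\mathcal M/4$, so the code minimizes storage and bandwidth at once.

For general parameters, call $(n,k,d,r)$ \emph{indifferent} if $C_A=\CB$ for every DHS scheme $A$ and all $(\alpha,\beta)$. Put
\[
m=n-d-r,\qquad c=\left\lceil\frac{n-r}{m}\right\rceil,\qquad g=\left\lfloor\frac{n}{r+2}\right\rfloor.
\]

\begin{proposition}\label{prop:general}
For $d\ge2$, the parameters are indifferent if and only if $m=1$ or $k\le c$. For $d=1$, they are indifferent if and only if $k\le\lceil n/g\rceil$.

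Whenever they are not indifferent, an explicit linear code with $(\alpha,\beta)=(d,1)$ stores more than $\CB(d,1)$ symbols. Its helper selection can be made stationary if $d=1$ or $\min(d+1,k)>\lceil n/m\rceil$.
\end{proposition}

This contains Propositions~3--6 of \cite{AW}. It also shows that none of $(7,3,3,1)$, $(9,3,4,1)$, $(7,4,4,1)$, and $(11,3,5,1)$, the four cases left open in Corollary~1 there, is indifferent.

\section{Stationary Selection Falls Short}\label{sec:proof}

In this section $n=5$, $d=2$, $r=1$, and $k\in\{3,4\}$.

\subsection{Proof of Proposition~\ref{prop:shs}}\label{subsec:shs}

By \eqref{eq:bhs} and $C_A\ge\CB$, only the upper bound on $C_A$ is needed. Call each value of $D$ a \emph{helper pair}.

Some two distinct helper pairs intersect. Otherwise five nodes would leave room for at most two helper pairs, and we could choose nodes $F\ne j$ so that every helper pair contains $F$ or $j$. But $D(F,\{j\})$ contains neither.

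So let $\{x,y\}$ and $\{x',y\}$ be helper pairs with $x\ne x'$. Fail every node once, so that all active units are newcomers. Then fail $y$ while a node outside $\{x,x',y\}$ is unavailable. Only one available node differs from $x$ and $x'$, so one of these two, say $x$, helps $y$. Finally, choose $(z,U)$ with $D(z,U)=\{x,y\}$, and fail $z$ while $U$ is unavailable.

For $k=3$, take $K=\{x,y,z\}$. Then $h(x)\le2$, $h(y)\le1$, and $h(z)=0$. For $k=4$, also fail a fourth node while the fifth is unavailable, and add it to $K$. Its helpers are among $x,y,z$, so it has $h=0$. In both cases Lemma~\ref{lem:cut} gives $C_A\le\min(2\beta,\alpha)+\min(\beta,\alpha)$.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:dhs}}

Extend the four file bits to the array
\[
\begin{pmatrix}
X_1&X_2&X_1+X_2\\
X_3&X_4&X_3+X_4\\
X_1+X_3&X_2+X_4&X_1+X_2+X_3+X_4
\end{pmatrix}
\]
over $\mathrm{GF}(2)$. A \emph{line} is a row or a column. Each line sums to zero, so any two of its entries determine it. We maintain a single invariant: \emph{the five nodes hold five distinct lines}. Any such assignment will do at the start. Any three nodes then hold two parallel lines, that is, two rows or two columns.

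{\bf Reconstruction:} Two parallel lines add up to the third. Hence any three nodes, and so any four, recover the file.

{\bf Repair:} At least three nodes are available, so two available nodes hold parallel lines. By symmetry, suppose these are rows, and take the two nodes as helpers. The four survivors then hold at most two columns, so some column is held by none of them. Each helper sends its entry in that column. The newcomer stores the two bits and now holds the column, which restores the invariant.

Break ties by a fixed rule. The assignment of lines then depends only on the history, so this is a DHS scheme $A^*$ with a code for $(\alpha,\beta,\mathcal M)=(2,1,4)$. By \eqref{eq:cutset}, $C_{A^*}(2,1)\ge4$. For arbitrary $(\alpha,\beta)$, put $b=\min(\beta,\alpha/2)$. Then
\[
C_{A^*}(\alpha,\beta)\ge C_{A^*}(2b,b)\ge4b=2\min(2\beta,\alpha).
\]

{\bf Optimality:} Let $A$ be any DHS scheme, and fail every node once. Let $K$ consist of the last newcomer and its two helpers. For $k=4$, add a fourth node as in Section~\ref{subsec:shs}. Only the two helpers can have $h>0$, so Lemma~\ref{lem:cut} gives $C_A\le2\min(2\beta,\alpha)$.\hfill$\blacksquare$

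\subsection{An Example}

Let nodes 1 and 2 hold the first two rows, and let nodes 3, 4, and 5 hold the columns. If node 1 fails while node 4 is unavailable, its helpers are $\{3,5\}$. Suppose instead that node 3 fails first, while node 2 is unavailable. It is helped by $\{4,5\}$ and moves to the third row. If node 1 now fails while node 4 is unavailable, its helpers are $\{2,3\}$. The same pair $(F,U)$ has received two different helper sets.

\section{When Does Helper Selection Help?}\label{sec:general}

This section proves Proposition~\ref{prop:general}.

\subsection{The Indifferent Parameters}

Fix a DHS scheme $A$. If $m=1$, any helper set can be forced by making the other $r$ survivors unavailable, so $C_A=\CB$.

For $k\le c$ we follow the argument of \cite{AW}. Keep $r$ nodes unavailable, fail each of the others once, and let $P$ be the set of these $n-r$ newcomers. Select the youngest $x\in P$, replace $P$ by the set of helpers of $x$ in $P$, and repeat until $P$ is empty. The other members of $P$ were all available to $x$, and $x$ left out only $m-1$ available nodes. So each round shrinks $P$ by at most $m$, and at least $c$ units are selected. Let $K$ consist of $k$ of them. The $(i+1)$-th oldest was helped by all $i$ older ones, so Lemma~\ref{lem:cut} and \eqref{eq:bhs} give $C_A\le\CB$.

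\subsection{Achievability: More Classes of Parallel Lines}

Put $q=\min(d+1,k)$, and let $p$ be a positive integer to be chosen below. Over a finite field with at least $(pn)^2$ elements, fix $p$ distinct slopes. For each slope $a$, choose $n$ distinct lines $v=au+b$, so that no three of the $pn$ lines are concurrent. This can be done one line at a time, since fewer than $(pn)^2$ values of $b$ are ever excluded.

The file is a polynomial $f(u,v)$ of total degree at most $d$ and of degree less than $q$ in $v$. For each of the $p$ slopes $a$, we require the coefficient of $u^d$ in $f(u,au+b)$ to vanish. This coefficient does not depend on $b$, so there are $p$ linear conditions. The space of files thus has dimension
\begin{equation}\label{eq:size}
\mathcal M\ge\sum_{i=0}^{q-1}(d+1-i)-p=\CB(d,1)+q-p.
\end{equation}
The nodes hold distinct lines. The holder of $v=au+b$ stores the $d$ coefficients of $f(u,au+b)$.

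{\bf Reconstruction:} View $f$ as a polynomial in $v$ over the field of rational functions in $u$. Any $k$ nodes give its values at $k\ge q$ distinct elements $au+b$, and these determine it.

{\bf Repair:} A line $\ell$ can be built from any $d$ helpers whose slopes differ from that of $\ell$. Their lines meet $\ell$ in $d$ distinct points, and each helper sends the value of $f$ at its point. The newcomer interpolates.

{\bf Dynamic selection:} Take $p=c$ and consider $n-1-r$ available nodes. Since $n-1-r<cm$, some slope is held by at most $m-1$ of them. At least $d$ of them therefore have other slopes. The $n-1$ survivors leave some line of the rare slope vacant, and the newcomer builds it. If $d\ge2$, $m\ge2$, and $k>c$, then $c=1+\lceil d/m\rceil\le d$. Hence $q>p$, and the code beats BHS by \eqref{eq:size} and \eqref{eq:cutset}.

{\bf Stationary selection:} Take $p=\lceil n/m\rceil$. Split the nodes into $p$ families of size at most $m$, with one slope per family. At least $n-m-r=d$ nodes outside the family of the failed node are available, and the first $d$ of them rebuild the lost line. This beats BHS whenever $q>\lceil n/m\rceil$.

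\subsection{The Case of a Single Helper}

Let $d=1$, so that $\CB=\min(\beta,\alpha)$. Suppose $k\le\lceil n/g\rceil$, and fix a DHS scheme $A$. Fail every node once and give the resulting newcomers distinct labels. Let each later newcomer inherit the label of its helper. If a label is present on at most $r+1$ active units, fail these in turn, each time making its other remaining carriers unavailable. That label disappears for good.

After finitely many such rounds, every remaining label has at least $r+2$ carriers. At most $g$ labels remain, so one of them has at least $k$ carriers. Every path from $s$ to these carriers passes through the newcomer that first bore the label. Cutting its helper edge or its storage edge gives $C_A\le\min(\beta,\alpha)$.

If $k>\lceil n/g\rceil$, we use the replication code that \cite{AW} gives for $r=1$. Split the nodes into $g$ groups with sizes between $r+2$ and $\lceil n/g\rceil$. Give each group one symbol of a $(g,2)$ Reed--Solomon code, and repair by copying from the first available node of the same group. Any $k$ nodes meet two groups, so this stationary scheme stores $2>\CB(1,1)$ symbols. Proposition~\ref{prop:general} follows.\hfill$\blacksquare$

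\section{Conclusion}\label{sec:conclusion}

The advantage of dynamic over stationary helper selection on five nodes can be read off a $3\times3$ parity array, once newcomers are allowed to move between rows and columns. With more classes of parallel lines, the same freedom decides for all $(n,k,d,r)$ whether blind selection can be improved. We have not determined the optimal tradeoff for general parameters, nor all the parameters for which stationary selection attains it.

\end{document}
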